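\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\begin{document}
\title{Global well-posedness for the axisymmetric Hall-MHD system with vertical resistivity, and blow-up without it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional incompressible Hall-MHD system with independent horizontal and vertical coefficients of viscosity and resistivity. The data are axisymmetric, with swirl-free velocity and azimuthal magnetic field. We prove that all smooth data of this kind generate global smooth solutions if and only if the vertical resistivity is positive. Global regularity needs neither viscosity nor horizontal resistivity, and it also holds for the classical MHD system. We first bound $B_\theta/r$ in $H^1$ by trace inequalities on vertical lines, whose radial weights are absorbed by the energy. The vertical smoothing effect then gives a pointwise bound for $\partial_z(B_\theta/r)$, and a logarithmic inequality closes the estimates. When the vertical resistivity vanishes, we obtain finite-time blow-up from smooth compactly supported data, without forcing, whatever the viscosity and the horizontal resistivity are.
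\end{abstract}

\section{Introduction}
Hall magnetohydrodynamics describes a plasma at scales where ions and electrons no longer move together; see \cite{ADFL} for its derivation. With anisotropic dissipation, the equations are
\begin{equation}\label{H}\tag{HMHD}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-L_\nu u+\nabla p=B\cdot\nabla B,\qquad (t,x)\in\RR^+\times\RR^3,\\
\partial_tB+u\cdot\nabla B-L_\eta B+\sigma\curl(\curl B\times B)=B\cdot\nabla u,\\
\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field, $p$ the total pressure, $x=(x_h,z)$, and
\[
L_\nu=\nu_h\Delta_h+\nu_z\partial_z^2,\qquad L_\eta=\eta_h\Delta_h+\eta_z\partial_z^2,\qquad \Delta_h=\partial_1^2+\partial_2^2.
\]
The viscosities $\nu_h,\nu_z$, the resistivities $\eta_h,\eta_z$ and the Hall coefficient $\sigma$ are nonnegative constants. The classical MHD system is the case $\sigma=0$.

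The Hall term is quasilinear and of second order, so resistivity matters even for short times. With full resistivity the system is locally well-posed \cite{CDL}. Without resistivity it is in general ill-posed in Sobolev spaces \cite{JO1,JO2}. For resistivity in one direction, local well-posedness of the $2\frac12$-dimensional electron MHD model was proved in \cite{DB}.

For large data, a much studied class consists of the axisymmetric fields
\begin{equation}\label{class}
u=u_r(r,z)e_r+u_z(r,z)e_z,\qquad B=B_\theta(r,z)e_\theta,\qquad r=|x_h|.
\end{equation}
Consider first $\sigma=0$. Lei \cite{Lei} proved global regularity in this class with full viscosity. The dissipation was then reduced to horizontal viscosity and vertical resistivity by Jiu and Liu \cite{JL}, and to vertical viscosity alone by Jiu, Yu and Zheng \cite{JYZ}. Vertical viscosity together with vertical resistivity is treated in \cite{WG,AGK}. For an inviscid fluid, Hassainia \cite{Has} proved global well-posedness with full resistivity.

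For $\sigma>0$, global regularity with full viscosity and resistivity is due to Fan, Huang and Nakamura \cite{FHN}. For an inviscid fluid with full resistivity it follows from the criterion of Li and Pan \cite{LP}; see also the recent work \cite{WY}. In the opposite direction, Chae and Weng \cite{CW} showed that global well-posedness fails when $\eta_h=\eta_z=0$; see also \cite{JKL}.

Thus the inviscid global results above use resistivity in all directions, while the blow-up results assume that there is none. To our knowledge, the two intermediate questions have remained open. Does resistivity in a single direction keep an inviscid flow smooth, with or without the Hall term? Can the Hall term produce a singularity in spite of resistivity in two directions? We answer both affirmatively. For $\sigma>0$, this decides global regularity in the class \eqref{class} for every choice of the four dissipation coefficients.

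We recall the structure of the equations. Put $x^\perp=re_\theta$ and $D_t=\partial_t+u\cdot\nabla$. The vorticity is $\omega=\omega_\theta e_\theta$ with $\omega_\theta=\partial_zu_r-\partial_ru_z$. We use throughout the notation
\[
\Gamma=\frac{\omega_\theta}r,\qquad \Pi=\frac{B_\theta}r,\qquad a=\frac{u_r}r,\qquad f=\partial_z\Pi,\qquad g=\partial_r\Pi.
\]
Since $B\cdot\nabla B=-r\Pi^2e_r$, the curl of the Lorentz force is $-H$, where $H=\partial_z(\Pi^2)x^\perp$. Hence
\begin{equation}\label{vec}
D_t\omega-L_\nu\omega=\omega\cdot\nabla u-H,\qquad D_tB-L_\eta B=B\cdot\nabla u+\sigma H.
\end{equation}
Moreover $\omega\cdot\nabla u=a\omega$ and $B\cdot\nabla u=aB$. Let $\cL_\mu=\mu_h(\partial_r^2+\frac3r\partial_r)+\mu_z\partial_z^2$ for $\mu=\nu,\eta$. Dividing by $r$ removes the stretching terms:
\begin{equation}\label{sc}
D_t\Gamma-\cL_\nu\Gamma=-\partial_z(\Pi^2),\qquad D_t\Pi-\cL_\eta\Pi=\sigma\partial_z(\Pi^2).
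\end{equation}

Here are the main difficulties and the way we handle them. If $\eta_z>0$, then \eqref{sc} bounds $f$ in $L^2_tL^2$ and therefore $\Gamma$ in $L^2$. This does not control the stretching rate $\|a\|_{L^\infty}$, for which the standard estimate requires $\Gamma\in L^{3,1}$. Without viscosity, better integrability of $\Gamma$ has to come from its source, so we need a radial derivative of $f$. The $H^1$ estimate of $\Pi$ contains the terms
\[
\int\big(\partial_zu_z\,f^2+\partial_ru_r\,g^2\big)\dd x\qquad\text{and}\qquad\int(\partial_zu_r+\partial_ru_z)fg\dd x.
\]
At this stage we have no bound on $\nabla u$ in any $L^p(\RR^3)$, and no dissipation controls $\partial_rg$. For the first integral, we write both coefficients as vertical derivatives of functions that are bounded in $L^2$ on every vertical line, uniformly in $r$. In the second, we divide the coefficient by $r$, so that $\Gamma$ controls it. The missing factor $r$ is placed on $f$, because $rf=\partial_zB_\theta$ is controlled by the dissipation of energy. This is a weighted three-dimensional counterpart of an anisotropic estimate of Danchin and Paicu \cite{DP} for the planar Boussinesq system.

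We must next bound $f$ in $L^\infty$ before knowing that $u$ is Lipschitz. We localize in the frequency of the dissipated variable only and treat convection as a source, as Miao and Zheng \cite{MZ} did for horizontal viscosity. The resulting bound is linear in $\|\nabla\Pi\|_{L^6}$, which allows us to close an $L^6$ estimate. The order in which the other norms are bounded is that of the fully resistive case \cite{LP,WY}.

If $\eta_z=0$, the second equation of \eqref{sc} is a Burgers equation in $z$ with transverse diffusion. For the uncoupled planar equation of this type, Collot, Ghoul and Masmoudi \cite{CGM} constructed singular solutions that are odd in the undiffused variable. Here the diffusion prevents us from following characteristics as in \cite{CW}, and we have no a priori pointwise bound on the velocity. We use instead that, for odd data, no flux of $\Pi$ crosses the plane $z=0$, although the Hall term drives $\Pi$ towards it. A weighted average over the half-space, in the manner of Kaplan \cite{Kap}, then satisfies a Riccati inequality in which $u$ enters only through its $L^2$ norm.

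To state the results, let $\cA^m$ be the set of divergence-free pairs $(u,B)\in H^m(\RR^3)$ of the form \eqref{class}, and let $\cA^\infty=\bigcap_m\cA^m$. A \emph{strong solution} on $[0,T)$ is a solution of \eqref{H} in
\[
L^\infty_{\rm loc}([0,T);H^4)\cap C([0,T);L^2),
\]
with the pressure eliminated by the Leray projector $\mathbb P$. No symmetry is required of a strong solution.

\begin{theorem}\label{global}
Let $\eta_z>0$ and $\nu_h,\nu_z,\eta_h,\sigma\ge0$. Let $(u_0,B_0)\in\cA^m$ for an integer $m\ge4$. Then \eqref{H} has a unique global strong solution. It has the form \eqref{class}, and
\[
(u,B)\in L^\infty_{\rm loc}([0,\infty);H^m)\cap C([0,\infty);H^{m-1}).
\]
On each bounded time interval, its $H^m$ norm is bounded independently of $\nu_h,\nu_z,\eta_h$.
\end{theorem}

For the second result, fix $0\le\zeta\in C_c^\infty((1,2))$ with $2\pi\int\zeta^4r\dd r=1$. For $0<\lambda\le1$, the function
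\[
\varphi_\lambda=\lambda^{-1}e^{-z/\lambda}\zeta(r)^4
\]
is a probability density on $\RR^3_+=\{z>0\}$.

\begin{theorem}\label{blow}
Let $\eta_z=0$, $\sigma>0$ and $\nu_h,\nu_z,\eta_h\ge0$. There is a constant $C_*$, depending only on $\zeta$, such that the following statements hold.

{\rm(i)} Let $(u_0,B_0)\in\cA^\infty$, with $u_{0,r}$ even and $u_{0,z},B_{0,\theta}$ odd in $z$. Suppose that, for some $\lambda\in(0,1]$, we have $M_0:=\int_{\RR^3_+}\Pi_0\varphi_\lambda\dd x>0$ and that $T_0:=2\lambda/(\sigma M_0)$ satisfies
\begin{equation}\label{crit}
C_*T_0\Big(\eta_h+\lambda^{-3/2}\big(\|u_0\|_{L^2}+T_0\|\Pi_0\|_{L^\infty}\|(u_0,B_0)\|_{L^2}\big)\Big)\le1.
\end{equation}
Then the unique maximal strong solution is smooth, its lifespan satisfies $0<T^*<T_0$, and $\|(u,B)(t)\|_{H^4}\to\infty$ as $t\uparrow T^*$.

{\rm(ii)} For all $\varepsilon>0$, $0\le s<\frac32$ and $0<\alpha<1$, there are such data with
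\[
u_0=0,\qquad B_0\in C_c^\infty(\RR^3),\qquad \|B_0\|_{H^s}+\|B_0\|_{C^\alpha}\le\varepsilon,\qquad T^*\le\varepsilon.
\]
\end{theorem}

\begin{remark}
For $\sigma>0$, the two theorems show that \emph{every datum in $\cA^\infty$ has a global strong solution if and only if $\eta_z>0$}.
\end{remark}

\begin{remark}
The main case of Theorem \ref{global} is $\nu_h=\nu_z=\eta_h=0$, and it appears to be new even for $\sigma=0$. The new case of Theorem \ref{blow} is $\eta_h>0$; for $\eta_h=0$, breakdown goes back to \cite{CW}. We make no claim about classical MHD with $\nu_z=\eta_z=0$.
\end{remark}

Section \ref{S2} contains the anisotropic inequalities, and Section \ref{S3} the a priori estimates for $\eta_z>0$. The two theorems are proved in Sections \ref{S4} and \ref{S5}. Two elementary lemmas on axisymmetric functions are placed in the appendix.

\section{Preliminaries}\label{S2}
We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$ and $H^\infty=\bigcap_mH^m$. The space $H^m$ carries the inner product $(\Lambda^mv,\Lambda^mw)_{L^2}$, where $\Lambda=(1-\Delta)^{1/2}$. Unless indicated otherwise, integrals in $x$ are over $\RR^3$.

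\subsection{Vertical Littlewood--Paley theory and a logarithmic inequality}
Let $(\Delta_q^v)_{q\ge-1}$ be the inhomogeneous dyadic blocks in the variable $z$. They are bounded on every $L^p$, uniformly in $q$, and commute with $\cL_\eta$. We refer to \cite{BCD} for their definition and for Bernstein's inequalities.

\begin{lemma}\label{LPlem}
Let $w\in H^\infty(\RR^3)$ and $w_q=\Delta_q^vw$. Then
\begin{gather}
2^q\|w_q\|_6^3\le C\|w_q^2\,\partial_zw_q\|_2\qquad(q\ge0),\label{coer}\\
\|\partial_zw\|_\infty\le C\|w\|_\infty+C\|\nabla_hw\|_6^{1/3}\Big(\sup_{q\ge0}4^q\|w_q\|_6\Big)^{2/3}.\label{interp}
\end{gather}
\end{lemma}
\begin{proof}
The first inequality is standard; see \cite{BCD}. Indeed, $w_q=\partial_zW$ with $\|W\|_6\le C2^{-q}\|w_q\|_6$, and
\[
\|w_q\|_6^6=-5\int Ww_q^4\,\partial_zw_q\dd x\le5\|W\|_6\|w_q\|_6^2\|w_q^2\,\partial_zw_q\|_2.
\]
For the second, use Bernstein's inequality in $z$, the planar inequality $\|v\|_{L^\infty}\le C\|v\|_{L^6}^{2/3}\|\nabla_hv\|_{L^6}^{1/3}$, and H\"older's inequality in $z$. For $q\ge0$, they give
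\[
\|\partial_zw_q\|_\infty\le C2^{7q/6}\big\|\sup_{x_h}|w_q|\big\|_{L^6_z}\le C2^{-q/6}\big(4^q\|w_q\|_6\big)^{2/3}\|\nabla_hw\|_6^{1/3}.
\]
Sum over $q$ and add $\|\partial_zw_{-1}\|_\infty\le C\|w\|_\infty$.
\end{proof}

We also use the classical estimates of Moser (see \cite{MB}), Kato and Ponce \cite{KP}, and Beale, Kato and Majda \cite{BKM}.

\begin{lemma}
For $v,w\in H^\infty(\RR^n)$, integers $m\ge1$ and $|\beta|+|\gamma|\le m$,
\begin{align}
\|\partial^\beta v\,\partial^\gamma w\|_{L^2}&\le C\big(\|v\|_{L^\infty}\|w\|_{H^m}+\|w\|_{L^\infty}\|v\|_{H^m}\big),\label{moser}\\
\|[\Lambda^m,v]\nabla w\|_{L^2}&\le C\big(\|\nabla v\|_{L^\infty}\|w\|_{H^m}+\|\nabla w\|_{L^\infty}\|v\|_{H^m}\big).\label{kp}
\end{align}
For a divergence-free field $u\in H^3(\RR^3)$ with vorticity $\omega$,
\begin{equation}\label{log}
\|\nabla u\|_\infty\le C\big(1+\|\omega\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^3})\big).
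\end{equation}
\end{lemma}

\subsection{Axisymmetric fields and traces on vertical lines}
In this subsection $(u,B)\in\cA^\infty$. Lemma \ref{lift}, applied to $B$, $\omega$ and $e_z\times u$, shows that $\Pi,\Gamma,a\in H^\infty(\RR^3)$. The estimate $\|a\|_\infty\le C\|\Gamma\|_{L^{3,1}}$ (see \cite{SY,AHK}) implies
\begin{equation}\label{a}
\|a\|_\infty\le C\big(\|\Gamma\|_2+\|\Gamma\|_6\big).
\end{equation}
For a function $v(r,z)$, define
\[
\|v\|_*=\sup_{r>0}\Big(\int_\RR v(r,z)^2\dd z\Big)^{1/2}.
\]
Integrating the inequality $\sup_zw^2\le\|w\|_{L^2_z}\|\partial_zw\|_{L^2_z}$ against $2\pi r\dd r$, we obtain
\begin{equation}\label{prod}
\|vw\|_2\le\|v\|_*\|w\|_2^{1/2}\|\partial_zw\|_2^{1/2}.
\end{equation}
The next proposition controls the four meridional derivatives of $u$ in terms of $\|u\|_2$ and $\|\Gamma\|_2$ alone. Its first estimate is known (see \cite{Lei}); we include the short proof.

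\begin{proposition}\label{trace}
There is a function $V(r,z)$ such that $\partial_ru_r=\partial_zV$ and
\begin{align}
\Big\|\frac{\partial_zu_r}r\Big\|_2+\Big\|\frac{\partial_ru_z}r\Big\|_2&\le C\|\Gamma\|_2,\label{off}\\
\|u_z\|_*^2+\|V\|_*^2&\le C\|u\|_2\|\Gamma\|_2.\label{diag}
\end{align}
Moreover,
\begin{equation}\label{rf}
\|rf\|_*^2\le C\|\partial_zB\|_2\|\partial_zg\|_2.
\end{equation}
\end{proposition}
\begin{proof}
We have $\Gamma=\partial_za-r^{-1}\partial_ru_z$, and incompressibility gives $\partial_zu_z=-2a-r\partial_ra$. Hence
\[
\Big(\partial_r^2+\frac3r\partial_r+\partial_z^2\Big)a=\partial_z\Gamma.
\]
Multiplying by $-a$ and using Lemma \ref{diss}, we get $\|\partial_za\|_2^2\le\int\Gamma\,\partial_za\dd x$. Thus $\|\partial_za\|_2\le\|\Gamma\|_2$, and \eqref{off} follows.

For each $r>0$,
\[
\int_\RR u_z(r,z)^2\dd z\le2\int_\RR\int_r^\infty|u_z\,\partial_ru_z|(s,z)\dd s\dd z\le\frac1\pi\|u_z\|_2\Big\|\frac{\partial_ru_z}r\Big\|_2.
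\]
This bounds $\|u_z\|_*$. Set $\phi(r,z)=r^{-2}\int_0^ru_z(s,z)s\dd s$. Minkowski's inequality gives $\|\phi\|_*\le\frac12\|u_z\|_*$, and incompressibility gives $a=-\partial_z\phi$. Therefore $\partial_ru_r=-a-\partial_zu_z=\partial_zV$ with $V=\phi-u_z$, and \eqref{diag} holds.

Finally, since $r\le s$ in the integral below,
\[
r^2\int_\RR f(r,z)^2\dd z\le2\int_\RR\int_r^\infty|f\,\partial_rf|(s,z)\,s^2\dd s\dd z\le\frac1\pi\|rf\|_2\|\partial_rf\|_2.
\]
As $rf=\partial_zB_\theta$ and $\partial_rf=\partial_zg$, this is \eqref{rf}.
\end{proof}

\section{A priori estimates}\label{S3}
Let $(u,B)$ be a \emph{smooth solution}, meaning a strong solution with values in $\cA^\infty$ whose $H^m$ norms are all locally bounded in time. We fix $T<\infty$ and consider times $t\le T$ in its interval of existence. The constant $C_0$ depends only on $\sigma$, $\eta_z$ and an upper bound for $\|(u_0,B_0)\|_{H^4}$. The constant $C_T$ may also depend on $T$. By Lemma \ref{lift},
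\[
\|\Pi_0\|_{H^3}+\|\Gamma_0\|_{H^2}\le C_0,
\]
so Sobolev embedding controls all the initial norms used below. In the scalar $L^p$ estimates, $p$ is an even integer, and $p=\infty$ is reached as a limit. The terms containing $\nu_h,\nu_z,\eta_h$ have a good sign, by Lemma \ref{diss} or an integration by parts in $z$, and we discard them.

\subsection{Weak a priori estimates}
\begin{proposition}\label{weak}
For all nonnegative values of the coefficients and $p\in\{2,4,\dots,\infty\}$,
\begin{gather}
\|(u,B)(t)\|_2^2+2\eta_z\int_0^t\|\partial_zB\|_2^2\dd\tau\le\|(u_0,B_0)\|_2^2,\label{en}\\
\|\Pi(t)\|_p\le\|\Pi_0\|_p,\qquad 2\eta_z\int_0^t\|f\|_2^2\dd\tau\le\|\Pi_0\|_2^2,\label{max}\\
\|\Gamma(t)\|_p\le\|\Gamma_0\|_p+2\|\Pi_0\|_\infty\int_0^t\|f\|_p\dd\tau.\label{gam}
\end{gather}
In particular, if $\eta_z>0$, then $\|\Gamma(t)\|_2^2\le C_0(1+t)$.
\end{proposition}
\begin{proof}
The Hall term does no work, because $(\curl B\times B)\cdot\curl B=0$. The usual energy identity therefore gives \eqref{en}. Next, multiply the equations \eqref{sc} by $\Gamma^{p-1}$ and $\Pi^{p-1}$ respectively. Since $\int\partial_z(\Pi^2)\Pi^{p-1}\dd x=0$, we obtain \eqref{max} and \eqref{gam}. The last claim follows from the Cauchy--Schwarz inequality in time.
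\end{proof}

\subsection{Strong a priori estimates}
For the rest of this section, $\eta_z>0$. The main step is the following estimate.

\begin{proposition}\label{H1}
We have
\[
\|\nabla\Pi(t)\|_2^2+\int_0^t\|\nabla f\|_2^2\dd\tau\le C_0e^{C_0t^2}.
\]
\end{proposition}
\begin{proof}
Differentiating the equation for $\Pi$ gives
\begin{align}
D_tf-\cL_\eta f&=2\sigma\partial_z(\Pi f)-\partial_zu_z\,f-\partial_zu_r\,g,\label{eqf}\\
D_tg-\cL_\eta g+\frac{3\eta_h}{r^2}g&=2\sigma\partial_z(\Pi g)-\partial_ru_r\,g-\partial_ru_z\,f.\label{eqg}
\end{align}
Put
\[
N^2=\|f\|_2^2+\|g\|_2^2=\|\nabla\Pi\|_2^2,\qquad D^2=\|\partial_zf\|_2^2+\|\partial_zg\|_2^2=\|\nabla f\|_2^2.
\]
We test \eqref{eqf} with $f$ and \eqref{eqg} with $g$, substitute $\partial_ru_r=\partial_zV$, and integrate by parts in $z$:
\begin{align*}
\frac12\ddt N^2+\eta_zD^2\le{}&-2\sigma\int\Pi(f\partial_zf+g\partial_zg)\dd x+2\int(u_zf\partial_zf+Vg\partial_zg)\dd x\\
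&-\int\frac{\partial_zu_r+\partial_ru_z}r\,(rf)\,g\dd x=:I_1+I_2+I_3.
\end{align*}
By \eqref{max}, $|I_1|\le2\sigma\|\Pi_0\|_\infty ND$. By \eqref{prod} and \eqref{diag},
\[
|I_2|\le C\|u\|_2^{1/2}\|\Gamma\|_2^{1/2}N^{1/2}D^{3/2}.
\]
By \eqref{off}, \eqref{prod} and \eqref{rf},
\[
|I_3|\le C\|\Gamma\|_2\|rf\|_*\|g\|_2^{1/2}\|\partial_zg\|_2^{1/2}\le C\|\Gamma\|_2\|\partial_zB\|_2^{1/2}N^{1/2}D.
\]
Young's inequality and Proposition \ref{weak} now yield
\begin{align*}
\ddt N^2+\eta_zD^2&\le C_0\big(N^2+\|u\|_2^2\|\Gamma\|_2^2N^2+\|\Gamma\|_2^2\|\partial_zB\|_2N\big)\\
&\le C_0(1+t)\big(N^2+\|\partial_zB\|_2^2\big).
\end{align*}
We conclude by \eqref{en} and Gronwall's lemma.
\end{proof}

This is enough to control vortex stretching.

\begin{proposition}\label{L6}
We have $\|a\|_\infty+\|B\|_\infty+\|\omega\|_2+\|\nabla u\|_6+\|u\|_\infty\le C_T$.
\end{proposition}
\begin{proof}
Since $\|f\|_6\le C\|\nabla f\|_2$, Proposition \ref{H1} bounds $f$ in $L^2_tL^6$. Then \eqref{gam} and \eqref{a} give $\|\Gamma\|_6+\|a\|_\infty\le C_T$. The azimuthal components of \eqref{vec} are
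\begin{align*}
D_tB_\theta-L_\eta B_\theta+\frac{\eta_h}{r^2}B_\theta&=aB_\theta+\frac\sigma r\partial_z(B_\theta^2),\\
D_t\omega_\theta-L_\nu\omega_\theta+\frac{\nu_h}{r^2}\omega_\theta&=a\omega_\theta-2B_\theta f.
\end{align*}
After multiplication by $B_\theta^{p-1}$, the Hall term is a vertical derivative and integrates to zero. Thus, uniformly in $p$,
\begin{equation}\label{om}
\|B(t)\|_p\le C_T\|B_0\|_p,\qquad\|\omega(t)\|_p\le C_T\Big(\|\omega_0\|_p+\int_0^t\|B_\theta f\|_p\dd\tau\Big).
\end{equation}
Take $p=\infty$ in the first inequality and $p=2,6$ in the second. Finally, $\|\nabla u\|_6\le C\|\omega\|_6$ by the Calder\'on--Zygmund inequality, and $\|u\|_\infty\le C\|u\|_2^{1/4}\|\nabla u\|_6^{3/4}$.
\end{proof}

To bound the vorticity pointwise, we use the gain of two vertical derivatives.

\begin{proposition}\label{Linf}
We have $\|\nabla\Pi\|_6+\|f\|_\infty+\|\omega\|_\infty\le C_T$.
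\end{proposition}
\begin{proof}
Let $Y(t)=1+\sup_{\tau\le t}\|\nabla\Pi(\tau)\|_6$. Write
\begin{equation}\label{heat}
\partial_t\Pi-\cL_\eta\Pi=F,\qquad F=-u\cdot\nabla\Pi+2\sigma\Pi f.
\end{equation}
By \eqref{max} and Proposition \ref{L6}, $\|F\|_6\le C_TY$. For $q\ge0$, apply $\Delta_q^v$ to \eqref{heat} and test with $(\Delta^v_q\Pi)^5$. By \eqref{coer},
\[
\ddt\|\Delta_q^v\Pi\|_6+c\,\eta_z4^q\|\Delta_q^v\Pi\|_6\le C_TY.
\]
Since $4^q\|\Delta_q^v\Pi_0\|_6\le C\|\partial_z^2\Pi_0\|_6\le C_0$ and $Y$ is nondecreasing, we get $4^q\|\Delta_q^v\Pi(t)\|_6\le C_TY(t)$. Hence \eqref{interp} gives the linear bound
\begin{equation}\label{lin}
\|f(t)\|_\infty\le C_TY(t).
\end{equation}

It remains to estimate $Y$. Testing $\partial_tf-\cL_\eta f=\partial_zF$ with $f^5$, we find
\[
\frac16\ddt\|f\|_6^6+5\eta_z\|f^2\partial_zf\|_2^2\le5\|F\|_6\|f\|_6^2\|f^2\partial_zf\|_2.
\]
Next, test \eqref{eqg} with $g^5$ and use $-\partial_ru_r=a+\partial_zu_z$:
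\begin{align*}
\frac16\ddt\|g\|_6^6+5\eta_z\|g^2\partial_zg\|_2^2
&\le\int ag^6\dd x-\int(6u_z+10\sigma\Pi)g^5\partial_zg\dd x-\int\partial_ru_z\,fg^5\dd x\\
&\le C_T\|g\|_6^6+C_T\|g\|_6^3\|g^2\partial_zg\|_2+\|\nabla u\|_6\|f\|_\infty\|g\|_6^5.
\end{align*}
By Young's inequality, Proposition \ref{L6} and \eqref{lin},
\[
\ddt\big(\|f\|_6^6+\|g\|_6^6\big)\le C_TY^6.
\]
Therefore $Y(t)^6\le C_0+C_T\int_0^tY^6\dd\tau$, and so $Y\le C_T$. The bounds on $f$ and $\omega$ follow from \eqref{lin} and from \eqref{om} with $p=\infty$.
\end{proof}

\begin{proposition}\label{Lip}
We have $K(t):=\|\nabla u\|_\infty+\|\nabla B\|_\infty+\|\nabla\Pi\|_\infty\le C_T$.
\end{proposition}
\begin{proof}
Let $X=\sum_{|\alpha|\le3}\|\partial^\alpha(\omega,B)\|_2^2$, and let $W$ stand for $\omega$ or $B$. For $|\alpha|\le3$, both $[\partial^\alpha,u\cdot\nabla]W$ and $\partial^\alpha(W\cdot\nabla u)$ are sums of products $\partial^\beta\nabla u\,\partial^\gamma W$ with $|\beta|+|\gamma|\le3$. By \eqref{moser} and Propositions \ref{L6} and \ref{Linf}, their $L^2$ norms are at most
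\[
C\big(\|\nabla u\|_\infty\|W\|_{H^3}+\|W\|_\infty\|\omega\|_{H^3}\big)\le C_T(1+\|\nabla u\|_\infty)X^{1/2}.
\]
For $H=2\Pi fx^\perp$, Lemma \ref{lift} and \eqref{moser} in $\RR^5$ give
\[
\|H\|_{H^3}\le C\big(\|\Pi\|_\infty\|\partial_zB\|_{H^3}+\|f\|_\infty\|B\|_{H^3}\big).
\]
The $H^3$ energy estimate for \eqref{vec} is therefore
\[
\ddt X+c\,\eta_z\|\partial_zB\|_{H^3}^2\le C_T(1+\|\nabla u\|_\infty)X+C_T\|\partial_zB\|_{H^3}X^{1/2}.
\]
Young's inequality and \eqref{log} yield $\ddt X\le C_TX\log(e+X)$. Hence $X\le C_T$, which bounds $\nabla u$ and $\nabla B$ in $L^\infty$.

Finally, $\int\partial_z(\Pi g)g^{p-1}\dd x=(1-\frac1p)\int fg^p\dd x$. Thus \eqref{eqg} implies
\[
\ddt\|g\|_p\le\big(\|\nabla u\|_\infty+2\sigma\|f\|_\infty\big)\|g\|_p+\|\nabla u\|_\infty\|f\|_p\le C_T(1+\|g\|_p),
\]
uniformly in $p$. Gronwall's lemma and the limit $p\to\infty$ bound $\|g\|_\infty$.
\end{proof}

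\section{Proof of Theorem \ref{global}}\label{S4}
We begin with local existence for arbitrary coefficients. For the non-resistive system, results of this kind are in \cite{JKL,JO2,Li}.

\begin{proposition}\label{local}
Let all coefficients be nonnegative and let $(u_0,B_0)\in\cA^\infty$. There is a smooth solution on a time interval of length $c/\|(u_0,B_0)\|_{H^4}$, where $c>0$ depends only on $\sigma$. Every smooth solution satisfies, for all integers $m\ge4$,
\begin{equation}\label{Hm}
\ddt\|(u,B)\|_{H^m}^2\le C_{m,\sigma}K(t)\|(u,B)\|_{H^m}^2.
\end{equation}
\end{proposition}
\begin{proof}
In the $H^m$ energy estimate, the top-order MHD terms cancel as usual, and \eqref{kp} bounds the commutators. For the Hall term, Lemma \ref{lift} gives
\begin{align*}
\pi(H,B)_{H^m(\RR^3)}&=2\big(\widetilde\Pi\,\partial_z\widetilde\Pi,\widetilde\Pi\big)_{H^m(\RR^5)}\\
&=2\int_{\RR^5}[\Lambda^m,\widetilde\Pi]\partial_z\widetilde\Pi\;\Lambda^m\widetilde\Pi-\int_{\RR^5}\partial_z\widetilde\Pi\,|\Lambda^m\widetilde\Pi|^2.
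\end{align*}
By \eqref{kp} in $\RR^5$, this is at most $C\|\nabla\Pi\|_\infty\|B\|_{H^m}^2$. This proves \eqref{Hm}.

For existence, we use the Friedrichs scheme. Let $J_n$ be the Fourier projector onto $\{|\xi|\le n\}$. The class \eqref{class} is characterized by equivariance under rotations about the axis, together with $u(Sx)=Su(x)$ and $B(Sx)=-SB(x)$ for $Sx=(x_1,-x_2,z)$. It is therefore preserved by $J_n$, $\mathbb P$, $L_\nu$ and $L_\eta$. Hence
\[
\partial_tu=L_\nu u+J_n\mathbb P(B\cdot\nabla B-u\cdot\nabla u),\qquad
\partial_tB=L_\eta B+J_n(B\cdot\nabla u-u\cdot\nabla B+\sigma H)
\]
is a locally Lipschitz ordinary differential equation in the Hilbert space $J_n\cA^0\subset\cA^\infty$. We solve it with data $J_n(u_0,B_0)$. As $J_n$ is an orthogonal projector in every $H^m$, the solutions satisfy \eqref{Hm}.

By Lemma \ref{lift}, $K\le C\|(u,B)\|_{H^4}$. The case $m=4$ of \eqref{Hm} then gives a uniform $H^4$ bound on the stated interval, and the other cases give uniform bounds in every $H^m$. The equations bound the time derivatives. By the Aubin--Lions lemma, a subsequence converges locally to a smooth solution.
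\end{proof}

\noindent\emph{Global existence.} Let $\eta_z>0$ and fix $T<\infty$. For data in $\cA^\infty$, Proposition \ref{Lip} and \eqref{Hm} give
\begin{equation}\label{final}
\|(u,B)(t)\|_{H^m}\le e^{C_{m,\sigma}C_TT}\|(u_0,B_0)\|_{H^m}
\end{equation}
for $t\le T$, as long as the smooth solution exists. Taking $m=4$, we can apply Proposition \ref{local} repeatedly with a fixed time step, and so reach $T$.

For data in $\cA^m$, consider the global solutions with data $J_n(u_0,B_0)\in\cA^\infty$. They satisfy \eqref{final} uniformly in $n$, and their time derivatives are bounded in $L^\infty(0,T;H^{m-2})$. By compactness and a diagonal argument, a subsequence converges to a global solution of the form \eqref{class} that obeys \eqref{final}. It is locally Lipschitz in time with values in $H^{m-2}$, and hence continuous in $H^{m-1}$ by interpolation. The bound \eqref{final} does not involve $\nu_h,\nu_z,\eta_h$.

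\medskip
\noindent\emph{Uniqueness.} This argument uses neither symmetry nor positivity of any coefficient. Let $(u_1,B_1)$ and $(u_2,B_2)$ be strong solutions with the same data. Set $v=u_1-u_2$, $b=B_1-B_2$ and $j=\curl B_2$. The difference of the Hall terms, tested with $b$, is $\sigma$ times
\begin{align*}
\int\curl b\cdot(\curl b\times B_1+j\times b)\dd x&=\int j\cdot(b\times\curl b)\dd x\\
&=\int j\cdot\Big(\frac12\nabla|b|^2-b\cdot\nabla b\Big)\dd x=\int(b\cdot\nabla j)\cdot b\dd x.
\end{align*}
This cancellation is the one behind the $L^2$ identity for the linearized system in \cite{JO1}. Estimating the MHD terms in the usual way, we obtain
\[
\ddt\|(v,b)\|_2^2\le C\big(\|\nabla u_2\|_\infty+\|\nabla B_2\|_\infty+\sigma\|\nabla^2B_2\|_\infty\big)\|(v,b)\|_2^2.
\]
The coefficient is locally bounded in time, since $H^4\subset W^{2,\infty}$. Thus $(v,b)=0$, and Theorem \ref{global} is proved.\qed

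\section{Proof of Theorem \ref{blow}}\label{S5}
\noindent\emph{Proof of {\rm(i)}.} Proposition \ref{local} and the uniqueness just proved give a maximal smooth solution on $[0,T^*)$. If $T^*<\infty$, the lower bound on the existence time forces its $H^4$ norm to tend to infinity. It is therefore also the maximal strong solution, and it suffices to prove $T^*<T_0$.

With $Rx=(x_h,-z)$, the system is invariant under $(u,B)\mapsto(Ru(R\,\cdot),-RB(R\,\cdot))$. By uniqueness, the parity of the data persists. In particular,
\begin{equation}\label{plane}
u_z=\Pi=0\qquad\text{on }\{z=0\}.
\end{equation}
Since $|B\cdot\nabla B|=|\Pi||B|$, the $L^2$ estimate for the momentum equation and Proposition \ref{weak} give
\begin{equation}\label{usmall}
\|u(t)\|_2\le\|u_0\|_2+t\|\Pi_0\|_\infty\|(u_0,B_0)\|_2.
\end{equation}

Write $\varphi=\varphi_\lambda$ and define
\[
M(t)=\int_{\RR^3_+}\Pi\varphi\dd x,\qquad Q(t)=\Big(\int_{\RR^3_+}\Pi^2\varphi\dd x\Big)^{1/2}.
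\]
As $\varphi$ is a probability density, $M\le Q\le\|\Pi_0\|_\infty$. We test the equation for $\Pi$ with $\varphi$ on $\RR^3_+$. No boundary term arises on $z=0$, because of \eqref{plane} and $\eta_z=0$. Using $\partial_z\varphi=-\varphi/\lambda$, we find
\begin{equation}\label{virial}
M'=\frac\sigma\lambda Q^2+\int_{\RR^3_+}\Pi\,u\cdot\nabla\varphi\dd x+\eta_h\int_{\RR^3_+}\Pi\Big(\partial_r^2-\frac1r\partial_r\Big)\varphi\dd x.
\end{equation}
The first two derivatives of $\zeta^4$ are bounded by $C\zeta^2$. Since $\lambda\le1$, on $\RR^3_+$ we have
\[
|\nabla\varphi|\le C\lambda^{-3/2}\varphi^{1/2},\qquad
\Big|\Big(\partial_r^2-\frac1r\partial_r\Big)\varphi\Big|\le C\varphi^{1/2}\big(\lambda^{-1}e^{-z/\lambda}\mathbf 1_{\{1<r<2\}}\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the last two terms of \eqref{virial} are together bounded in absolute value by $C_*(\eta_h+\lambda^{-3/2}\|u\|_2)Q$. This defines $C_*$. From \eqref{usmall} and \eqref{crit} we deduce, for $t<\min(T^*,T_0)$,
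\[
M'\ge Q\Big(\frac\sigma\lambda Q-\frac1{T_0}\Big)=\frac\sigma\lambda Q\Big(Q-\frac{M_0}2\Big).
\]
Whenever $M\ge M_0$, we have $Q\ge M\ge M_0$, and so $M'\ge\frac\sigma{2\lambda}M^2>0$. Hence $M\ge M_0$ on the whole interval, and integration gives
\[
\frac{M_0}{1-t/T_0}\le M(t)\le\|\Pi_0\|_\infty.
\]
It follows that $T^*\le T_0(1-M_0/\|\Pi_0\|_\infty)<T_0$.

\medskip
\noindent\emph{Proof of {\rm(ii)}.} Fix a nonzero odd function $\psi\in C_c^\infty(\RR)$ with $\psi\ge0$ on $(0,\infty)$. For $A>0$ and $0<\lambda\le1$, set
\[
u_0=0,\qquad B_0=A\lambda\,\zeta(r)\psi(z/\lambda)\,x^\perp.
\]
These data belong to $\cA^\infty\cap C_c^\infty$ and have the required parity. A change of variables gives $M_0=\kappa A\lambda$, where $\kappa>0$ depends only on $\zeta$ and $\psi$. Thus $T_0=2/(\sigma\kappa A)$ is independent of $\lambda$. Moreover,
\[
\|\Pi_0\|_\infty\le CA\lambda,\qquad\|B_0\|_{H^s}\le CA\lambda^{3/2-s}\quad(0\le s\le2),\qquad\|B_0\|_{C^\alpha}\le CA\lambda^{1-\alpha}.
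\]
The left side of \eqref{crit} is therefore at most
\[
C_*\eta_hT_0+CT_0^2A^2\lambda\le C_*\eta_hT_0+C\sigma^{-2}\lambda.
\]
First choose $A$ so large that $T_0\le\varepsilon$ and $C_*\eta_hT_0\le\frac12$. Then choose $\lambda$ so small that $C\sigma^{-2}\lambda\le\frac12$ and $\|B_0\|_{H^s}+\|B_0\|_{C^\alpha}\le\varepsilon$. Part (i) applies, and the proof is complete.\qed

\appendix
\section{Appendix}
We record the familiar five-dimensional description of azimuthal fields, and the sign of the radial diffusion operators.

\begin{lemma}\label{lift}
Let $W=F(r,z)x^\perp$ and $W'=F'(r,z)x^\perp$ belong to $H^\infty(\RR^3)$. Put $\widetilde F(y,z)=F(|y|,z)$ for $(y,z)\in\RR^4\times\RR$. Then $F\in H^\infty(\RR^3)$, $\widetilde F\in H^\infty(\RR^5)$, and for all integers $m\ge0$,
\[
\|F\|_{H^m(\RR^3)}\le C_m\|W\|_{H^{m+1}(\RR^3)},\qquad
\pi(W,W')_{H^m(\RR^3)}=(\widetilde F,\widetilde{F'})_{H^m(\RR^5)}.
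\]
\end{lemma}
\begin{proof}
The vertical component of $\curl W$ is $G=r^{-1}\partial_r(r^2F)$, so
\[
F(x)=\int_0^1G(sx_h,z)\,s\dd s.
\]
The dilation $x_h\mapsto sx_h$ multiplies $L^2$ norms by $s^{-1}$. Differentiation under the integral and Minkowski's inequality give the first estimate. In particular, $F$ is smooth and even in $r$, so $\widetilde F$ is smooth.

For $m=0$, both sides of the second identity equal $2\pi^2\iint FF'r^3\dd r\dd z$. Furthermore,
\[
\Delta(Fx^\perp)=\Big(\partial_r^2F+\frac3r\partial_rF+\partial_z^2F\Big)x^\perp,
\]
and the bracket is the five-dimensional Laplacian of $\widetilde F$. Hence all powers of that Laplacian map $\widetilde F$ into $L^2(\RR^5)$, which gives $\widetilde F\in H^\infty$. The general identity is the case $m=0$ applied to $(1-\Delta)^mW$ and $W'$.
\end{proof}

\begin{lemma}\label{diss}
Let $p\ge2$ be even, $k\ge1$ and $c\ge0$. Let $w=w(r,z)$, and assume either that $we_\theta\in H^\infty(\RR^3)$, or that $w\in H^\infty(\RR^3)$ and $c=0$. Then
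\[
\int w^{p-1}\Big(\partial_r^2+\frac kr\partial_r-\frac c{r^2}\Big)w\dd x\le0.
\]
\end{lemma}
\begin{proof}
In the first case $w/r\in H^\infty$ by Lemma \ref{lift}, so all integrals converge. In both cases, integration by parts with respect to $2\pi r\dd r\dd z$ turns the integral into
\[
-(p-1)\int w^{p-2}(\partial_rw)^2\dd x-\frac{2\pi(k-1)}p\int_\RR w(0,z)^p\dd z-c\int\frac{w^p}{r^2}\dd x.\qedhere
\]
\end{proof}
The lemma is used with $(k,c)=(3,0)$ for $a,\Gamma,\Pi,f,\Delta_q^v\Pi$, and with $(k,c)=(1,1)$ for $B_\theta,\omega_\theta$. It is used with $(k,c)=(3,3)$ for $g$, which is allowed because $ge_\theta=e_z\times\nabla\Pi$.

\end{document}
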